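\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\setlist[enumerate]{label=(\roman*),leftmargin=*,itemsep=2pt}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cell}[1]{\mathring{X}_{#1}}
\newcommand{\df}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}

\title[Smooth Richardson varieties]{Smooth Richardson varieties are iterated Grassmannian bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ryan and Wolper proved that a type $A$ Schubert variety is smooth exactly when it is an iterated fiber bundle of Grassmannians. We prove that the same is true of Richardson varieties. More generally, in every flag variety of simply laced type, a smooth Richardson variety of positive dimension is a homogeneous bundle over a generalized Grassmannian, and its fiber is again a smooth Richardson variety. The analogous statement holds for projected Richardson varieties. Both follow from a criterion for an arbitrary smooth torus-stable subvariety: it is an iterated bundle of generalized Grassmannians if and only if none of its rank two faces is a del Pezzo surface of degree six. As an application, the rank generating function of every smooth Bruhat interval in the symmetric group is a product of Gaussian binomial coefficients.
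\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec_intro}

\noindent This paper describes the global geometry of smooth Richardson varieties. Let $\Fl_n(\C)$ be the variety of complete flags in $\C^n$. Given permutations $v\le w$ in Bruhat order, the Richardson variety $R_{v,w}\subseteq\Fl_n(\C)$ is the intersection of the Schubert variety $X_w$ with the opposite Schubert variety $X^v$. Its torus-fixed points form the Bruhat interval $[v,w]$. Taking $v$ to be the identity recovers $X_w$.

The local geometry of $R_{v,w}$ reduces to that of Schubert varieties, by work of Billey and Coskun \cite{BC12} and of Knutson, Woo, and Yong \cite{KWY13}. In particular, smoothness is easy to test. In the form given by Karp and Precup \cite[Theorem 9.2 and Corollary 9.5]{KP25}, the variety $R_{v,w}$ is smooth if and only if
\begin{equation}\label{eq_test}
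|\{t \mid v<vt\le w\}| \;=\; \ell(w)-\ell(v) \;=\; |\{t\mid v\le wt<w\}|,
\end{equation}
where $t$ ranges over the transpositions. This test does not say which varieties occur. For Schubert varieties that is known: Ryan \cite{Rya87} and Wolper \cite{Wol89} proved that the smooth ones are iterated bundles of Grassmannians, and Richmond and Slofstra \cite{RS16} found the corresponding theorem in all finite types. We are led to ask:
\begin{equation}\label{question}
\parbox{4.6in}{\centering\emph{Is every smooth Richardson variety an iterated fiber bundle of Grassmannians?}}
\end{equation}
To our knowledge this has been open, apart from the special families listed below. The theory for Schubert varieties rests on the action of a Borel subgroup and on the projections $F_\bullet\mapsto F_k$. A Richardson variety generally has no Borel action, and it can be smooth even though none of these projections is a fiber bundle (Example~\ref{eg_shuffle}). We show that the answer is nevertheless yes.

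\begin{thm}[Theorem~\ref{thm_richardson} below]\label{intro_A}
A Richardson variety in a variety of complete or partial flags in $\C^n$ is smooth if and only if it is an iterated fiber bundle of Grassmannians.
\end{thm}

\begin{eg}\label{eg_intro}
The variety $R_{1324,4231}$ consists of the flags in $\C^4$ such that $F_2$ meets both $\langle e_1,e_2\rangle$ and $\langle e_3,e_4\rangle$. It is smooth, although $X_{4231}$ and $X^{1324}$ are singular. The map $F_\bullet\mapsto F_2\cap\langle e_1,e_2\rangle$ is a bundle over $\PP^1$ with fiber $R_{1324,4132}$. On this fiber, $F_\bullet\mapsto F_2\cap\langle e_3,e_4\rangle$ is a bundle over $\PP^1$ with fiber $R_{1324,3142}\cong\PP^1\times\PP^1$.
\end{eg}

The recursion in this example is a general feature. Let $G$ be a connected complex reductive group of simply laced type, let $T\subseteq B\subseteq P$ be a maximal torus, a Borel subgroup, and a parabolic subgroup, and let $\pi:G/B\to G/P$ be the projection. A \df{generalized Grassmannian} is the quotient of a connected reductive group by a maximal parabolic subgroup. We call a variety $Y$ a \df{tower} if there are Zariski-locally trivial fiber bundles
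\[
Y=Y_r\to Y_{r-1}\to\cdots\to Y_0=\mathrm{pt}
\]
whose fibers are generalized Grassmannians.

\begin{thm}[Theorem~\ref{thm_richardson} below]\label{intro_ADE}
Let $Y\subseteq G/P$ be a smooth Richardson variety of positive dimension. Then $Y$ is stable under a connected reductive subgroup $L\supseteq T$ with a maximal parabolic subgroup $Q$ such that
\[
Y\cong L\times^Q Y'
\]
for a smooth Richardson variety $Y'\subsetneq Y$. In particular, $Y$ is a tower. The same holds with ``projected Richardson variety'' in place of ``Richardson variety'' throughout.
\end{thm}

The statement is false without the simply laced hypothesis, even for Schubert varieties (Example~\ref{eg_symplectic}), and we make no claim about the other types.

We deduce Theorem~\ref{intro_ADE} from a result about all smooth $T$-stable subvarieties. Not all of these are towers. The closure of a general $T$-orbit in $\Fl_3(\C)$ is a del Pezzo surface of degree six, whose moment polygon is a hexagon. We say that $Y$ \emph{has a hexagon} if such a surface is a component of the locus in $Y$ fixed by the subtorus attached to a root subsystem of type $A_2$; see Definition~\ref{defn_hexagon}. This is the only obstruction.

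\begin{thm}[Theorem~\ref{thm_criterion} below]\label{intro_criterion}
A smooth, closed, irreducible, $T$-stable subvariety of $G/P$ is a tower if and only if it has no hexagon.
\end{thm}

There is also a consequence which mentions only permutations.

\begin{cor}[Corollary~\ref{cor_rank} below]\label{intro_rank}
If $v\le w$ in $S_n$ satisfy \eqref{eq_test}, then $\sum_{v\le x\le w}q^{\ell(x)-\ell(v)}$ is a product of Gaussian binomial coefficients.
\end{cor}

When $v$ is the identity, Gasharov \cite{Gas98} showed that this polynomial is even a product of $q$-integers. That stronger conclusion fails for general $v$ (Example~\ref{eg_gasharov}).

Besides Schubert varieties, the answer to \eqref{question} and its projected analogue was known for the following families:
\begin{itemize}[itemsep=2pt]
\item smooth Richardson varieties in a Grassmannian (Billey and Coskun \cite[Corollary 2.13]{BC12}) and smooth positroid varieties (Billey and Weaver \cite{BW25}), which are products of Grassmannians;
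\item smooth Richardson varieties in $\Fl_n(\C)$ with a dense $T$-orbit, which are Bott towers (Lee, Masuda, and Park \cite{LMP21});
\item the components of Springer fibers studied by Graham and Zierau \cite{GZ11}, which are Richardson varieties by \cite{KP25}.
\end{itemize}
Richardson varieties which are products of projective lines or of flag varieties appear in the recent papers \cite{GY26,ST26}, and Buch \cite{Buc26} uses towers of Grassmannian bundles to desingularize cominuscule Richardson varieties.

The notion of a Richardson envelope comes from Karp and Precup \cite{KP25}. They identify a component of a Springer fiber by enclosing it in an envelope determined by its torus-fixed points and comparing dimensions. They then prove smoothness by listing reflections in the Bruhat graph. Part of our argument takes similar steps in the opposite order: starting from smoothness, we use the reflections to predict the fixed points of a fiber, and we recover the fiber from its fixed points by a dimension count. The main new observation is that a $T$-stable curve of \emph{largest} degree forces a nontrivial semisimple group to act on the whole variety.

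We also borrow the restriction to root subsystems from Billey and Braden \cite{BB03} and Billey and Postnikov \cite{BP05}, and the use of $T$-stable surfaces to compare tangent spaces from Carrell and Kuttler \cite{CK03}. The splitting of the edges in Section~\ref{sec_fibration} is in the spirit of the fibrations of moment graphs in \cite{GSZ12}. Our argument is uniform in the root system, and does not use the known results on smooth Schubert varieties.

\subsection*{Outline}
Section~\ref{sec_background} contains background. In Section~\ref{sec_faces} we work out how tangent weights change along a curve. Section~\ref{sec_longest} produces the group $L$, and Section~\ref{sec_fibration} produces the map to $L/Q$. The results stated above are proved in Section~\ref{sec_main}. Section~\ref{sec_comparison} gives examples showing that they cannot be strengthened in three natural ways.

\section{Notation and background}\label{sec_background}

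\noindent This section fixes our conventions and collects the standard facts that we need. We refer to \cite{Bri05} for Richardson varieties and to \cite{Car94} for torus-stable curves.

\subsection{Flag varieties and Richardson varieties}
Let $\Phi=\Phi^+\sqcup\Phi^-$ be the root system of $(G,T)$, where $\Phi^+$ consists of the roots of $B$. Let $W$ be the Weyl group, and let $s_\alpha$ and $U_\alpha$ be the reflection and the root subgroup for $\alpha\in\Phi$. We normalize the invariant inner product by $(\alpha,\alpha)=2$. Since $\Phi$ is simply laced,
\begin{equation}\label{eq_laced}
(\alpha,\beta)\in\{-1,0,1\}\quad\text{for all roots }\beta\ne\pm\alpha.
\end{equation}
We write $\Phi_P$ and $W_P$ for the roots and the Weyl group of the Levi subgroup of $P$ containing $T$, and we identify $W$ with $(G/B)^T$.

Fix a strictly dominant cocharacter $\chi$ of $T$. We say that $z$ \df{flows to} $y$ if $\lim_{t\to0}\chi(t)z=y$. The points of $G/B$ which flow to $w\in W$ form the Schubert cell $\cell{w}=BwB/B$, with closure $X_w$. The opposite Schubert variety $X^v$ is defined using the opposite Borel subgroup $B_-$. For $v\le w$, the \df{Richardson variety} $R_{v,w}=X^v\cap X_w$ is irreducible of dimension $\ell(w)-\ell(v)$, and $X^v\cap\cell{w}$ is dense in it.

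The image $\pi(R_{v,w})\subseteq G/P$ is a \df{projected Richardson variety} \cite{KLS14}. A Richardson variety in $G/P$ is a nonempty intersection of a Schubert variety and an opposite Schubert variety. Equivalently, it is a subvariety whose preimage in $G/B$ is some $R_{v,w}$.

\subsection{Fixed points and envelopes}
A \df{$T$-variety} is a closed, irreducible, $T$-stable subvariety of a flag variety, and a \df{$T$-curve} is a $T$-variety of dimension one.

The weights of $T_x(G/B)$ at $x\in W$ are the roots in $x\Phi^-$, each with multiplicity one. The open set $\Omega_x=xB_-B/B$ is $T$-equivariantly isomorphic to $T_x(G/B)$, and $x$ lies in the closure of every $T$-orbit in $\Omega_x$. There is exactly one $T$-curve through $x$ for each $\alpha\in x\Phi^-$. It has tangent weight $\alpha$ at $x$, and its other fixed point is $s_\alpha x$. We have $s_\alpha x<x$ if $\alpha\in\Phi^+$, and $s_\alpha x>x$ if $\alpha\in\Phi^-$.

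\begin{lem}\label{lem_fixed}
Let a torus act on two products of flag varieties, and let $f:Z\to Z'$ be an equivariant morphism between closed stable subvarieties of them, with $Z$ irreducible.
\begin{enumerate}
\item Every fixed point of $f(Z)$ is the image of a fixed point.
\item If $f$ is constant on fixed points, then $f$ is constant.
\item If $f$ is injective on fixed points, then $f$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
A nonempty closed stable subset contains a fixed point, and it contains at least two if its dimension is positive. Applying this to the fibers of $f$ gives (i), and applying it to $f(Z)$ gives (ii). If $f$ is not finite, then the points with a positive-dimensional fiber form a nonempty closed stable set. This set contains a fixed point, whose fiber contains two fixed points. This proves (iii).
\end{proof}

For a $T$-variety $Z\subseteq G/B$, let $w_Z$ index the Schubert cell which meets $Z$ in a dense subset, and define $v_Z$ likewise with opposite cells. Taking limits shows that $v_Z,w_Z\in Z$. Hence $R_{v_Z,w_Z}$ is the smallest Richardson variety containing $Z$, which is its \df{Richardson envelope} in the language of \cite{KP25}.

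\begin{lem}\label{lem_envelope}
Let $Z\subseteq G/B$ be a $T$-variety. Every $y\in Z^T$ is joined to $w_Z$ by a chain of $T$-curves in $Z$ whose fixed points increase in Bruhat order.
\end{lem}

\begin{proof}
Choose $z\in Z\cap\cell{w_Z}$ lying in $\Omega_y$ for all $y\in Z^T$. Then $\overline{Tz}$ contains $Z^T$. Embed $G/B$ using a strictly dominant weight $\lambda$. The orbits in $\overline{Tz}$ correspond to the faces of its weight polytope \cite[Chapter 5, Proposition 1.9]{GKZ94}. Thus the vertices are the points $y\lambda$ with $y\in Z^T$, and the edges give $T$-curves in $Z$.

Since $z$ flows to $w_Z$, the linear function $\chi$ has its unique minimum on the polytope at $w_Z\lambda$. Every vertex is therefore joined to $w_Z\lambda$ by an edge path along which $\chi$ decreases. Finally, $\chi(s_\alpha y\lambda)<\chi(y\lambda)$ if and only if $s_\alpha y>y$.
\end{proof}

\subsection{Faces and hexagons}
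Let $\Delta$ be the set of all roots in some subspace spanned by roots. Let $S_\Delta\subseteq T$ be the identity component of the common kernel of $\Delta$, and let $M_\Delta$ be its centralizer, a reductive group with root system $\Delta$. The connected components of $(G/P)^{S_\Delta}$ are the orbits $M_\Delta y$ with $y\in(G/P)^T$. Each is a flag variety of $M_\Delta$, and it is the complete flag variety when $P=B$.

Let $Y\subseteq G/P$ be a smooth $T$-variety and $y\in Y^T$. The \df{$\Delta$-face} of $Y$ at $y$ is the connected component of $Y^{S_\Delta}$ containing $y$. The fixed locus of a torus in a smooth variety is smooth, with the invariant vectors as its tangent space. Hence the face is a smooth $T$-variety in $M_\Delta y$, whose tangent weights at $y$ are the weights of $T_yY$ lying in $\Delta$.

\begin{defn}\label{defn_hexagon}
A \df{hexagon} of $Y$ is a $\Delta$-face, with $\Delta$ of type $A_2$, which is a surface with six $T$-fixed points.
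\end{defn}

For a hexagon, the orbit $M_\Delta y$ is necessarily a copy of $\Fl_3(\C)$, and the hexagon contains all of its fixed points.

\subsection{Two results on group actions}
We use the theorem of Bia{\l}ynicki-Birula \cite{BB73} in the following form. If $X\subseteq G/B$ is a smooth $T$-variety and $x\in X^T$, then $X\cap\cell{x}$ is an affine space, and its tangent weights at $x$ are the weights of $T_xX$ lying in $\Phi^+$.

We also use Blanchard's lemma \cite[Proposition 4.2.1]{BSU13}. If $f:Z\to Z'$ is proper and $f_*\mathcal O_Z=\mathcal O_{Z'}$, then every action of a connected algebraic group on $Z$ induces a unique action on $Z'$ for which $f$ is equivariant.

\section{Faces of rank two}\label{sec_faces}

\noindent In this section we compare the tangent weights at the two ends of a $T$-curve. The main result is Proposition~\ref{prop_transport}.

Throughout Sections~\ref{sec_faces}--\ref{sec_fibration}, we fix a smooth $T$-variety $Y\subseteq G/P$ of positive dimension with no hexagon, and we put $X=\pi^{-1}(Y)\subseteq G/B$. This is also a smooth $T$-variety. For $x\in X^T$, set
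\[
\Sigma_x:=\{\text{weights of }T_xX\}\subseteq x\Phi^-\qquad\text{and}\qquad E_x:=\Sigma_x\cup-\Sigma_x.
\]
Looking at faces of rank one, we see that $\alpha\in E_x$ if and only if $X$ contains the $T$-curve from $x$ to $s_\alpha x$. When $X=R_{v,w}$, these curves are the edges of the Bruhat graph of $[v,w]$.

\begin{lem}\label{lem_preimage}
The variety $X$ has no hexagon.
\end{lem}

\begin{proof}
Let $Z$ be a hexagon of $X$, lying in $F=M_\Delta x\cong\Fl_3(\C)$. The fibers of $F\to\pi(F)$ are connected, so $Z$ is a union of fibers. Thus $\pi(F)$ is not a point. If $\pi(F)\cong\PP^2$, then $Z$ is the preimage of a coordinate line, and has only four fixed points. Hence $F$ maps isomorphically to $\pi(F)$, and $\pi(Z)$ is a hexagon of $Y$, a contradiction.
\end{proof}

Let $\alpha,\beta\in\Sigma_x$ be distinct, let $\Delta$ be the set of roots in their span, and let $Z$ be the $\Delta$-face of $X$ at $x$. There are three possibilities.

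First suppose that $\alpha\perp\beta$. Then $\Delta=\{\pm\alpha,\pm\beta\}$ and $Z=M_\Delta x\cong\PP^1\times\PP^1$.

Next suppose that $\Delta$ has type $A_2$ and $\Delta\subseteq E_x$. Then $Z=M_\Delta x$. Hence $ux\in X^T$ and $\Delta\subseteq E_{ux}$ for every $u$ in the Weyl group $W_\Delta$. In this case we say that $\alpha$ and $\beta$ are \df{linked} at $x$.

In the remaining case, $Z$ is a $T$-stable surface in
\[
\Fl_3(\C)=\{(p,q)\in\PP^2\times\PP^2\mid p_1q_1+p_2q_2+p_3q_3=0\}.
\]
If $Z$ contained a point with all coordinates nonzero, it would contain all six fixed points, contrary to Lemma~\ref{lem_preimage}. So $Z$ is one of the irreducible surfaces $\{p_i=0\}$ or $\{q_i=0\}$. Each of these is a $\PP^1$-bundle over a coordinate line, and is stable under the root $\mathrm{SL}_2$ acting on that line. One of $\alpha,\beta$ is the tangent weight of the line, and the other is the tangent weight of the fiber. We write $\alpha\prec_x\beta$ if $\alpha$ belongs to the line and $\beta$ to the fiber. Then
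\begin{equation}\label{eq_square}
\Sigma_{s_\beta x}\cap\Delta=\{\alpha,-\beta\}\qquad\text{and}\qquad\Sigma_{s_\alpha x}\cap\Delta=\{-\alpha,s_\alpha\beta\}.
\end{equation}
Indeed, $s_\beta x$ lies in the same fiber as $x$, and $Z$ is stable under $s_\alpha$.

We extend the word ``linked'' and the relation $\prec_x$ to $E_x$ by ignoring signs. Thus two roots $\alpha\neq\pm\beta$ in $E_x$ satisfy exactly one of the following: they are orthogonal, they are linked, $\alpha\prec_x\beta$, or $\beta\prec_x\alpha$.

\begin{lem}\label{lem_rules}
Let $x\in X^T$ and $\alpha,\beta\in E_x$, and put $y=s_\beta x$.
\begin{enumerate}
\item We have $\alpha\notin E_y$ if and only if $\beta\prec_x\alpha$.
\item We have $s_\beta\alpha\notin E_y$ if and only if $\alpha\prec_x\beta$.
\item If $\alpha\in\Sigma_x$, and either $\alpha\perp\beta$ or $\alpha\prec_x\beta$, then $\alpha\in\Sigma_y$.
\item For every $\gamma\in\Phi$, we have $|E_x\cap\{\gamma,s_\beta\gamma\}|=|E_y\cap\{\gamma,s_\beta\gamma\}|$.
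\end{enumerate}
\end{lem}

\begin{proof}
Parts (i)--(iii) can be read from the three cases above and \eqref{eq_square}. Part (iv) is clear if $\gamma=\pm\beta$. Otherwise $x$ and $y$ lie on the same face for the span of $\beta$ and $\gamma$, and each side of the equation is one less than the dimension of that face.
\end{proof}

Along the curve labeled $\beta$, each root is therefore either kept or reflected. A subsystem of type $A_2$ is kept or reflected as a whole:

\begin{prop}\label{prop_transport}
Let $\Delta\subseteq E_x$ be a root subsystem of type $A_2$, and let $\beta\in E_x$. Then $E_{s_\beta x}$ contains $\Delta$ or $s_\beta\Delta$.
\end{prop}

\begin{proof}
Suppose not. By Lemma~\ref{lem_rules}(i) and (ii), there are $\alpha_1,\alpha_2\in\Delta$ with $\alpha_1\prec_x\beta\prec_x\alpha_2$. In particular $\beta\notin\Delta$ and $\alpha_1\ne\pm\alpha_2$. Choose signs so that $\alpha_3:=\alpha_1+\alpha_2$ is a root, and write $s_i$ for $s_{\alpha_i}$. The number $(\beta,\alpha_3)$ is even, so it is zero by \eqref{eq_laced}. It follows that $s_2\beta\perp s_2\alpha_3=\alpha_1$. Recall that $\Delta\subseteq E_{ux}$ for all $u\in W_\Delta$. We travel to the point $s_3s_2x=s_2s_1x$ by two routes.

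By Lemma~\ref{lem_rules}(i), we have $\beta\in E_{s_2x}$. Since $\beta\perp\alpha_3$, part (iv) gives $\beta\in E_{s_3s_2x}$.

On the other hand, part (i) gives $\beta\notin E_{s_1x}$. Also $s_2\beta\notin E_x$, because $\beta$ and $\alpha_2$ are not linked. Since $s_2\beta\perp\alpha_1$, part (iv) gives $s_2\beta\notin E_{s_1x}$. Thus $E_{s_1x}$ contains neither $\beta$ nor $s_2\beta$. Applying part (iv) once more gives $\beta\notin E_{s_2s_1x}$, a contradiction.
\end{proof}

\section{Longest curves}\label{sec_longest}

\noindent In this section we find a reductive group acting on $X$. Let
\[
\Phi_X:=\{\alpha\in\Phi\mid\text{both $U_\alpha$ and $U_{-\alpha}$ stabilize }X\}.
\]
It is not yet clear that this set is nonempty. We will prove the following statement.

\begin{thm}\label{thm_symmetry}
There exist $x_0\in X^T$ and $\theta\in\Sigma_{x_0}\setminus x_0\Phi_P$ such that $\Phi_X$ contains $\theta$ and every root linked to $\theta$ at $x_0$.
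\end{thm}

We begin with a way to recognize a symmetry from a single tangent space.

\begin{lem}\label{lem_vector_field}
Let $x\in X^T$ and $\theta\in\Sigma_x$. If $(\beta,\theta)\ge0$ for all $\beta\in\Sigma_x$, then $U_\theta$ stabilizes $X$.
\end{lem}

\begin{proof}
Write $A=\C[\Omega_x]=\C[z_\gamma\mid\gamma\in x\Phi^-]$, where $z_\gamma$ has $T$-weight $-\gamma$. Let $J\subseteq A$ be the ideal of $X\cap\Omega_x$. The $z_\beta$ with $\beta\in\Sigma_x$ span the cotangent space of $X$ at $x$. The weights of the variables lie in an open half-space, so these $z_\beta$ generate $A/J$ by the graded Nakayama lemma. They are algebraically independent in $A/J$, because there are $\dim X$ of them. Hence $J$ is generated by elements
\[
f_\nu=z_\nu-g_\nu\qquad(\nu\in x\Phi^-\setminus\Sigma_x),
\]
where $g_\nu$ is a polynomial of weight $-\nu$ in the $z_\beta$.

Now grade $A$ by $\deg z_\gamma=(\gamma,\theta)$. The ideal $J$ is homogeneous. By hypothesis $A/J$ is zero in negative degrees. On the other hand, $\deg f_\nu=(\nu,\theta)\le1$ by \eqref{eq_laced}, since $\nu\ne\theta$.

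The group $U_\theta$ acts on $\Omega_x$, and a generator of its Lie algebra acts on $A$ by a derivation $\xi$ which adds $\theta$ to weights. Thus $\xi$ has degree $-2$. Each $\xi(f_\nu)$ has negative degree, and so lies in $J$. Therefore $\xi(J)\subseteq J$. It follows that $U_\theta$ stabilizes $X\cap\Omega_x$ and its closure $X$.
\end{proof}

To find such a $\theta$, fix a strictly dominant weight $\lambda$ satisfying
\begin{equation}\label{eq_lambda}
(\lambda,\gamma)>(\lambda,\delta)\quad\text{for all }\gamma\in\Phi^+\setminus\Phi_P\text{ and }\delta\in\Phi_P.
\end{equation}
This holds once $\lambda$ is large enough on the simple roots outside $\Phi_P$. For $x\in X^T$ and $\alpha\in\Sigma_x$, put
\[
h(x,\alpha):=-(x\lambda,\alpha)>0.
\]
This is the degree of the corresponding $T$-curve in the embedding given by $\lambda$. We call the pair $(x,\alpha)$ \df{longest} if it maximizes $h$ among all such pairs.

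\begin{lem}\label{lem_longest}
If $(x,\theta)$ is longest, then $U_\theta$ stabilizes $X$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem_vector_field}, it is enough to rule out a root $\beta\in\Sigma_x$ with $(\beta,\theta)=-1$. Given such a root, we have $s_\beta\theta=s_\theta\beta=\theta+\beta\in x\Phi^-$. If $\theta$ and $\beta$ are linked, consider the pair $(x,\theta+\beta)$. If $\theta\prec_x\beta$, consider $(s_\beta x,\theta)$. If $\beta\prec_x\theta$, consider $(s_\theta x,\beta)$. Using \eqref{eq_square}, in each case this is a fixed point of $X$ together with one of its tangent weights. In each case the value of $h$ is $h(x,\theta)+h(x,\beta)$, contradicting maximality.
\end{proof}

\begin{eg}
For the variety $R_{1324,4231}$ of Example~\ref{eg_intro}, the longest curves are those which swap the first and last positions, such as the curve from $1342$ to $2341$. This curve swaps the values $1$ and $2$. Accordingly, the variety is stable under $\GL(\langle e_1,e_2\rangle)$. For a hexagon, by contrast, the two tangent weights at every fixed point have inner product $-1$.
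\end{eg}

\begin{proof}[Proof of Theorem~\ref{thm_symmetry}]
Let $(x_0,\theta)$ be longest. Since $\dim Y>0$, some root of $\Sigma_{x_0}$ lies outside $x_0\Phi_P$. Hence $\theta\notin x_0\Phi_P$ by \eqref{eq_lambda}. The pair $(s_\theta x_0,-\theta)$ is also longest, so $\theta\in\Phi_X$ by Lemma~\ref{lem_longest}.

Now let $\Delta\subseteq E_{x_0}$ be a subsystem of type $A_2$ containing $\theta$. For every $u\in W_\Delta$ we have $u\theta\in\Sigma_{ux_0}$ and $h(ux_0,u\theta)=h(x_0,\theta)$. Thus $U_{u\theta}$ stabilizes $X$. Since $W_\Delta$ acts transitively on $\Delta$, we obtain $\Delta\subseteq\Phi_X$.
\end{proof}

\section{The fibration}\label{sec_fibration}

\noindent In this section we map $Y$ onto a flag variety. Fix $x_0$ and $\theta$ as in Theorem~\ref{thm_symmetry}. For $\alpha\in\Phi_X$, a representative of $s_\alpha$ stabilizes $X$, so $s_\alpha\Phi_X=\Phi_X$. Thus $\Phi_X$ is a root subsystem, and by \eqref{eq_laced} it contains every root which is a sum of two of its elements.

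Let $\Psi$ be the irreducible component of $\Phi_X$ containing $\theta$. Let $L$ be generated by $T$ and the $U_\alpha$ with $\alpha\in\Psi$. Then $L$ is a connected reductive group with root system $\Psi$, Weyl group $W_\Psi$, and Borel subgroup $B_L:=B\cap L$. It stabilizes $X$ and $Y$.

\begin{thm}\label{thm_fibration}
There is an $L$-equivariant morphism $Y\to L/Q$ for some proper parabolic subgroup $Q\supseteq B_L$ of $L$.
\end{thm}

We first define the map on fixed points, and then construct one of its fibers.

\subsection{The map on fixed points}
Since $L$ stabilizes $X$, we have
\begin{equation}\label{eq_free}
\Psi\subseteq E_x\quad\text{and}\quad\Sigma_{ux}=u\Sigma_x\qquad\text{for all }x\in X^T\text{ and }u\in W_\Psi.
\end{equation}

\begin{defn}
A root $\alpha\in\Psi$ is \df{private} at $x\in X^T$ if every root linked to $\alpha$ at $x$ lies in $\Psi$. The set of \df{horizontal} weights at $x$ is
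\[
H_x:=\{\alpha\in\Psi\mid\alpha\text{ is private at }x\}\cap x(\Phi^-\setminus\Phi_P)\;\subseteq\;\Sigma_x.
\]
\end{defn}

Theorem~\ref{thm_symmetry} shows that $\theta\in H_{x_0}$.

\begin{lem}\label{lem_private}
Let $\alpha$ be private at $x$, let $\beta\in E_x\setminus\Psi$, and put $y=s_\beta x$.
\begin{enumerate}
\item Either $\alpha\perp\beta$ or $\alpha\prec_x\beta$.
\item If $\alpha\in x\Phi_P$, then $\alpha\perp\beta$.
\item The root $\alpha$ is private at $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Proof of (i): The roots $\alpha$ and $\beta$ are not linked, because $\alpha$ is private. We have $\alpha\in E_y$ by \eqref{eq_free}, so Lemma~\ref{lem_rules}(i) excludes $\beta\prec_x\alpha$.

Proof of (ii): Since $X$ is a union of fibers of $\pi$, we have $s_\beta\alpha\in y\Phi_P\subseteq E_y$. Hence Lemma~\ref{lem_rules}(ii) excludes $\alpha\prec_x\beta$.

Proof of (iii): Let $\Delta\subseteq E_y$ be a subsystem of type $A_2$ containing $\alpha$. We must show that $\Delta\subseteq\Psi$. As $\alpha$ is private at $x$, it suffices to show that $\Delta\subseteq E_x$. By Proposition~\ref{prop_transport} applied at $y$, we may assume that $s_\beta\Delta\subseteq E_x$. Then $s_\beta\alpha\in E_x$, so $\alpha\perp\beta$ by (i). Therefore $\alpha\in s_\beta\Delta$, and privacy at $x$ gives $s_\beta\Delta\subseteq\Psi\subseteq E_y$. Now $E_y$ contains both $\Delta$ and $s_\beta\Delta$. By Lemma~\ref{lem_rules}(iv), so does $E_x$.
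\end{proof}

\begin{prop}\label{prop_horizontal}
Let $x\in X^T$.
\begin{enumerate}
\item We have $H_{ux}=uH_x$ for all $u\in W_\Psi$.
\item We have $H_{s_\beta x}=H_x$ for all $\beta\in\Sigma_x\setminus H_x$.
\item The set $\Psi\setminus H_x$ is the set of roots of a parabolic subgroup $Q_x\supseteq T$ of $L$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from \eqref{eq_free}.

Proof of (ii): We distinguish three cases. First suppose that $\beta\notin\Psi$, and put $y=s_\beta x$. Let $\alpha\in H_x$. By Lemmas~\ref{lem_private} and \ref{lem_rules}(iii), the root $\alpha$ is private at $y$ and lies in $\Sigma_y$. If $\alpha\in y\Phi_P$, then Lemma~\ref{lem_private}(ii) applied at $y$ gives $\alpha=s_\beta\alpha\in x\Phi_P$, which is false. Hence $H_x\subseteq H_y$, and equality follows by symmetry.

Next suppose that $\beta\in\Psi$ is not private at $x$. Then it is linked to some $\gamma\notin\Psi$, and $\gamma':=s_\beta\gamma$ also lies outside $\Psi$. We have $s_\beta=s_\gamma s_{\gamma'}s_\gamma$. Thus $x$ is joined to $s_\beta x$ by three curves, inside the face spanned by $\beta$ and $\gamma$, whose labels lie outside $\Psi$. The first case now gives $H_{s_\beta x}=H_x$.

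Finally, suppose that $\beta\in\Psi$ is private at $x$. Since $\beta\notin H_x$, we have $\beta\in x\Phi_P$. By Lemma~\ref{lem_private}(ii), $\beta$ is orthogonal to $E_x\setminus\Psi$. As in the second case, every nonprivate root of $\Psi$ is a difference of two roots in $E_x\setminus\Psi$, and so it is fixed by $s_\beta$. Hence $s_\beta$ permutes the private roots. It also permutes $x(\Phi^-\setminus\Phi_P)$, because $s_\beta\in xW_Px^{-1}$. Therefore $H_{s_\beta x}=s_\beta H_x=H_x$.

Proof of (iii): Take $\Psi\cap x\Phi^-$ as the positive system of $\Psi$. It contains $H_x$. Let $\Psi_0:=\Psi\setminus(H_x\cup-H_x)$. By (i) and (ii), we have $s_\alpha H_x=H_x$ for all $\alpha\in\Psi_0$, and so $s_\alpha\Psi_0=\Psi_0$. Thus $\Psi_0$ contains the subsystem generated by the set $D$ of simple roots of $\Psi$ lying in $\Psi_0$.

Conversely, let $\alpha\in\Psi_0$ be positive and not simple. Choose a simple root $\delta$ with $(\alpha,\delta)=1$. The root $s_\alpha\delta=\delta-\alpha$ is negative, so it does not lie in $H_x=s_\alpha H_x$. Hence $\delta\in D$, and $s_\delta\alpha$ is a positive root in $\Psi_0$ of smaller height. By induction, $\Psi_0$ is generated by $D$. Therefore $\Psi\setminus H_x$ is the union of the negative roots with a standard Levi subsystem, as required.
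\end{proof}

By Lemma~\ref{lem_envelope}, any two fixed points of $X$ are connected by $T$-curves in $X$. Proposition~\ref{prop_horizontal} therefore shows that the groups $Q_x$ form a single $W_\Psi$-conjugacy class. They are proper subgroups, since $\theta\in H_{x_0}$. Let $Q$ be the member of this class containing $B_L$, and let $o\in L/Q$ be the base point. Define
\[
\varphi:X^T\to(L/Q)^T
\]
by letting $\varphi(x)$ be the point with stabilizer $Q_x$. The map $\varphi$ is $W_\Psi$-equivariant, the tangent weights of $L/Q$ at $\varphi(x)$ are the elements of $H_x$, and
\begin{equation}\label{eq_vertical}
\varphi(s_\beta x)=\varphi(x)\qquad\text{for all }\beta\in\Sigma_x\setminus H_x.
\end{equation}

\subsection{Recovering the fiber from its fixed points}
We now realize $\varphi^{-1}(o)$ as the set of fixed points of a subvariety.

\begin{prop}\label{prop_fiber}
There is an $L$-equivariant morphism $f:X\to L/Q$ which restricts to $\varphi$.
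\end{prop}

\begin{proof}
Put $I=\varphi^{-1}(o)$, $d=\dim X$, and $m=\dim L/Q$. For $y\in I$ we have $H_y\subseteq\Phi^-$, because $Q\supseteq B_L$. A $T$-curve in $X$ which descends from $y$ in Bruhat order has its tangent weight in $\Phi^+$. By \eqref{eq_vertical}, its other end also lies in $I$.

Choose $x\in I$ of maximal length. By \eqref{eq_vertical}, every root of $\Sigma_x\setminus H_x$ labels a descending curve, so $\Sigma_x\cap\Phi^+=\Sigma_x\setminus H_x$. Hence $C:=X\cap\cell{x}$ is an affine space of dimension $d-m$, with tangent weights $\Sigma_x\setminus H_x$ at $x$. Its closure $\overline C$ is $B_L$-stable. By Lemma~\ref{lem_envelope} and the previous paragraph, all fixed points of $\overline C$ lie in $I$.

Let $X':=Q\overline C\subseteq X$. This is the image of the projective variety $Q\times^{B_L}\overline C$, so it is closed and irreducible. By Lemma~\ref{lem_fixed}(i), each of its fixed points has the form $uy$, where $u$ is in the Weyl group of $Q$ and $y\in I$. Thus $(X')^T\subseteq I$.

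Consider the action map
\[
\mu:L\times^QX'\to X.
\]
A fixed point of the source has the form $[u,y]$, with $u\in W_\Psi$ and $y\in(X')^T$. Its image $uy$ determines $uo=\varphi(uy)$, and hence determines $[u,y]$. By Lemma~\ref{lem_fixed}(iii), the map $\mu$ is finite. Comparing dimensions gives
\[
d\;\ge\;m+\dim X'\;\ge\;m+\dim C\;=\;d.
\]
Therefore $X'=\overline C$, and $\mu$ is surjective.

The fiber $\mu^{-1}(x)$ is finite and $T$-stable, so it consists of the single fixed point $[1,x]$. The source is smooth there, since $C$ is open in $X'$. The image of $d\mu$ at $[1,x]$ contains $T_xC$ and $T_x(Lx)$, so it contains every weight space of $T_xX$. Thus $\mu$ is \'etale at the only point over $x$, and its degree is one. A finite birational morphism onto a smooth variety is an isomorphism.

Let $f$ be $\mu^{-1}$ followed by the projection to $L/Q$. It sends the fixed point $uy$ to $uo=\varphi(uy)$, as required.
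\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_fibration}]
It remains to show that $f$ descends to $Y$. Let $x\in X^T$. The $T$-curves in the fiber $xP/B$ of $\pi$ have weights in $x\Phi_P$, so none of them is horizontal. By \eqref{eq_vertical} and Lemma~\ref{lem_fixed}(ii), the map $f$ is constant on $xP/B$.

The map $X\to Y$ is a Zariski-locally trivial $P/B$-bundle over a connected base. The pullback under $f$ of an ample line bundle is trivial on one fiber, and hence is numerically trivial on every fiber. So $f$ is constant on every fiber. Using local sections, it descends to an $L$-equivariant morphism $Y\to L/Q$.
\end{proof}

\section{Towers and Richardson varieties}\label{sec_main}

\noindent In this section we prove the results stated in the introduction, starting with the general criterion.

\subsection{Smooth torus-stable varieties}

\begin{thm}\label{thm_criterion}
A smooth $T$-variety $Y\subseteq G/P$ is a tower if and only if it has no hexagon.

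If this holds and $\dim Y>0$, then there are a connected reductive subgroup $L\supseteq T$ with irreducible root system, a maximal parabolic subgroup $Q\supseteq B\cap L$ of $L$, and a smooth $Q$-stable $T$-variety $Y'\subsetneq Y$ with no hexagon, such that the action map $L\times^QY'\to Y$ is an isomorphism. In type $A$, the fibers of the tower can be taken to be ordinary Grassmannians.
\end{thm}

\begin{proof}
($\Leftarrow$) We use induction on $\dim Y$, and may assume that $\dim Y>0$. Theorem~\ref{thm_fibration} gives an equivariant morphism $f:Y\to L/Q$. After enlarging $Q$, we may assume that it is maximal. Put $Y'=f^{-1}(o)$, so that $Y\cong L\times^QY'$. The bundle $L\to L/Q$ is Zariski-locally trivial, so $Y'$ is smooth. It is connected because $Y$ and $Q$ are connected.

Suppose that $Y'$ has a hexagon $Z$, lying in $F=M_\Delta y\cong\Fl_3(\C)$. The $\Delta$-face of $Y$ containing $Z$ is not a hexagon, so it equals $F$. Since $F^T=Z^T\subseteq Y'$, Lemma~\ref{lem_fixed}(ii) gives $F\subseteq Y'$. Then $Z$ is not a face of $Y'$, a contradiction.

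By induction there is a tower $Y'=Y'_r\to\cdots\to Y'_0=\mathrm{pt}$. By Blanchard's lemma, $Q$ acts on each $Y'_i$, compatibly with the maps. Hence
\[
Y=L\times^QY'_r\to\cdots\to L\times^QY'_0=L/Q\to\mathrm{pt}
\]
is a tower. In type $A$, the root system of $L$ also has type $A$, so $L/Q$ is a Grassmannian.

($\Rightarrow$) Let $Y=Y_r\to\cdots\to Y_0$ be a tower, and let $Z$ be a component of $Y^S$ for a subtorus $S\subseteq T$. By Blanchard's lemma, $S$ acts on the tower. Let $Z_i$ be the component of $Y_i^S$ containing the image of $Z$. Taking $S$-invariants of tangent spaces shows that the proper map $Z_i\to Z_{i-1}$ is smooth.

Each fiber of this map is a union of components of the fixed locus of a torus in a generalized Grassmannian, and so is a disjoint union of flag varieties. By induction on $i$, the fibers are connected and $Z_i$ is simply connected. If $Z$ is a surface, then the fibers of positive dimension are either two copies of $\PP^1$, or one copy of $\PP^2$ or $\PP^1\times\PP^1$. The Euler characteristic of $Z$ is then at most $4$, whereas that of a hexagon is $6$.
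\end{proof}

\subsection{Richardson varieties}

\begin{lem}\label{lem_no_hexagon}
A smooth projected Richardson variety has no hexagon.
\end{lem}

\begin{proof}
Let $R=R_{v,w}$, and suppose that $Y=\pi(R)$ has a hexagon $Z\subseteq F=M_\Delta y$. By Lemma~\ref{lem_fixed}(i) for the torus $S_\Delta$, every point of $Z$ is the image of a point of $R^{S_\Delta}$. As $Z$ is irreducible, we get $Z\subseteq\pi(R\cap\widetilde F)$ for a single component $\widetilde F$ of $(G/B)^{S_\Delta}$. Both $\widetilde F$ and $F$ are complete flag varieties of $M_\Delta$, so $\pi$ maps $\widetilde F$ isomorphically onto $F$. Thus $R$ contains all six $T$-fixed points of $\widetilde F$.

The $(B\cap M_\Delta)$-orbits of these six points cover $\widetilde F$, so $\widetilde F\subseteq X_w$. Likewise $\widetilde F\subseteq X^v$. Hence $F\subseteq Y$, and $Z$ is not a face of $Y$, a contradiction.
\end{proof}

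\begin{thm}\label{thm_richardson}
Let $Y=\pi(R_{v,w})\subseteq G/P$ be a projected Richardson variety. Then $Y$ is smooth if and only if it is a tower. In type $A$, the fibers can be taken to be ordinary Grassmannians.

If $Y$ is smooth of positive dimension, then the variety $Y'$ of Theorem~\ref{thm_criterion} equals $\pi(R_{v,w'})$ for some $v\le w'<w$. If moreover $Y$ is a Richardson variety, then so is $Y'$.
\end{thm}

\begin{proof}
Towers are smooth, and the converse follows from Lemma~\ref{lem_no_hexagon} and Theorem~\ref{thm_criterion}. It remains to identify $Y'$.

Let $g:R_{v,w}\to L/Q$ be the composite of $\pi$ with $Y\to L/Q$. Since $B\cap L$ fixes $o$, the only point of $L/Q$ which flows to $o$ is $o$ itself. If $y\in[v,w]$ and $z\in X^v\cap\cell{y}$, then $g(z)$ flows to $g(y)$. Hence $g(z)=o$ if and only if $g(y)=o$. Because $g^{-1}(o)$ is closed, it is the union of the varieties $R_{v,y}$ with $g(y)=o$.

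The irreducible variety $Y'=\pi(g^{-1}(o))$ is therefore the image of one of these. If $Y$ is a Richardson variety, we may take $R_{v,w}=\pi^{-1}(Y)$. Then $g^{-1}(o)=\pi^{-1}(Y')$ is irreducible, so it equals one of the $R_{v,y}$.
\end{proof}

For example, Karp and Precup \cite[Theorem 1.10]{KP25} show that the components of Springer fibers indexed by Richardson tableaux are smooth Richardson varieties. All of these components are therefore iterated Grassmannian bundles.

\begin{cor}\label{cor_rank}
If $R_{v,w}\subseteq G/B$ is smooth, then $\sum_{v\le x\le w}q^{\ell(x)-\ell(v)}$ is a product of Poincar\'e polynomials of generalized Grassmannians, with $q$ in cohomological degree two. In type $A$, it is a product of Gaussian binomial coefficients.
\end{cor}

\begin{proof}
The sets $R_{v,w}\cap\cell{x}$ for $x\in[v,w]$ are affine spaces of dimension $\ell(x)-\ell(v)$, and they pave $R_{v,w}$. So the sum is the Poincar\'e polynomial of $R_{v,w}$. For a tower, this is the product of the Poincar\'e polynomials of the fibers.
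\end{proof}

\section{Comparison with Schubert varieties}\label{sec_comparison}

\noindent In this section we show that two features of smooth Schubert varieties do not extend to Richardson varieties, and that our hypothesis on $G$ is needed.

\subsection{Projections to Grassmannians}
For a smooth Schubert variety, the bottom of the tower can be obtained by restricting a projection $G/B\to G/P$ with $P$ maximal \cite{RS16}. This is not possible in our setting.

\begin{eg}\label{eg_shuffle}
Let $Z=X_{3142}\subseteq\Fl_4(\C)$, which is the smooth variety defined by $\langle e_1\rangle\subseteq F_2\subseteq\langle e_1,e_2,e_3\rangle$. The fiber dimension of $F_\bullet\mapsto F_1$ jumps at $\langle e_1\rangle$, and that of $F_\bullet\mapsto F_3$ jumps at $\langle e_1,e_2,e_3\rangle$. Embed $Z\times Z$ in $\Fl_8(\C)$ by sending $(F_\bullet,F'_\bullet)$ to the flag of subspaces $F_i\oplus F'_j$, where
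\[
(i,j)=(1,0),\ (1,1),\ (2,1),\ (3,1),\ (3,2),\ (3,3),\ (4,3).
\]
The Richardson envelope of the image is $R_{15236748,\,37145826}$. Both varieties have dimension $6$, so they are equal. Every pair $(i,j)$ above has an odd entry. Hence none of the seven projections of this smooth Richardson variety to a Grassmannian is a fiber bundle over its image.
\end{eg}

\subsection{Factorization into $q$-integers}
Write $[k]=1+q+\cdots+q^{k-1}$ and $[k]!=[1][2]\cdots[k]$. The next example shows that the factorization of \cite{Gas98} does not hold for all smooth intervals.

\begin{eg}\label{eg_gasharov}
Let $V=\langle e_1,\dots,e_6\rangle$ and $V'=\langle e_7,\dots,e_{12}\rangle$. The conditions $\dim(F_4\cap V)\ge2$ and $\dim(F_8\cap V)\ge4$ define a Schubert variety in $\Fl_{12}(\C)$, and the same conditions for $V'$ define an opposite Schubert variety. On their intersection, $F_4$ and $F_8$ split along $V\oplus V'$. This Richardson variety is therefore a bundle with fiber $\Fl_4(\C)^3$ over the square of the variety of flags of type $(2,4)$ in $\C^6$. It is smooth, and its Poincar\'e polynomial is
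\[
\left(\frac{[6]!}{[2]^3}\right)^{2}([4]!)^3=\frac{[3]^5\,[4]^5\,[5]^2\,[6]^2}{[2]}.
\]
The polynomials $[k]$ with $k\ge2$ are multiplicatively independent, since the $k$th cyclotomic polynomial divides $[k]$ and no earlier one. So this is not a product of $q$-integers.
\end{eg}

\subsection{Root systems with two root lengths}
We used \eqref{eq_laced} both to describe the faces of rank two and in Lemma~\ref{lem_vector_field}. Without it, Theorem~\ref{thm_richardson} fails.

\begin{eg}\label{eg_symplectic}
Give $\C^6$ a symplectic form. The isotropic planes contained in a fixed hyperplane form a smooth Schubert variety of type $C_3$. It has Picard number one and is not homogeneous \cite{Mih07}, so it is not a tower.
\end{eg}

Richmond and Slofstra \cite{RS16} handle such Schubert varieties by allowing more fibers. We leave open whether the same remedy works for Richardson varieties.

\begin{prob}
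In types $B$, $C$, $F_4$, and $G_2$, is every smooth Richardson variety an iterated fiber bundle whose fibers are smooth Schubert varieties in generalized Grassmannians?
\end{prob}

\end{document}
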